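\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\let\tilde\widetilde
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\conn}{^\circ}
\newcommand{\sep}{^{\mathrm{sep}}}
\newcommand{\st}{^{\mathrm{st}}}
\newcommand{\scn}{_{\mathrm{sc}}}
\newcommand{\inv}{^{-1}}
\newcommand{\lsup}[1]{{}^{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
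\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\title[Lifting arbitrary classes]{Conorms for reductive groups: Arbitrary conjugacy classes and Lusztig families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ and $\tilde G$ be quasisplit reductive groups over a field $k$, with $G$ parascopic for $\tilde G$ and a finite group $\Gamma$. The conorm of Adler and Lansky lifts semisimple stable conjugacy classes from the dual of $G$ to the dual of $\tilde G$. We determine exactly which Weyl-compatible homomorphisms of maximal tori give such a lifting. Over every perfect field, we then extend the conorm to all stable classes. When $k$ is finite, we obtain a lifting of Lusztig's families of irreducible representations. We also show that the conorm is in general not induced by any morphism of varieties between the dual groups, and that no extension to all classes can both respect inclusions of dual groups and be transitive.
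\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

\subsection*{Motivation}
Let $G$ and $\tilde G$ be connected reductive quasisplit $k$-groups, with duals $H=G^*$ and $\tilde H=\tilde G^*$. Suppose that $G$ is parascopic for $(\tilde G,\Gamma)$. The basic example is $G=(\tilde G^\Gamma)\conn$. Adler and Lansky attach to this situation a homomorphism $f\colon T\to\tilde T$ between maximal tori of $H$ and $\tilde H$, the \emph{conorm}. Their main theorem \cite[Theorem 11.1]{AL1} says that $f$ induces a map of semisimple stable conjugacy classes. For finite $k$, this lifts Lusztig series from $G(k)$ to $\tilde G(k)$. A character relation for this lifting is proved in \cite{ACLMZ}, and Cotner \cite{Cot} has recently studied related correspondences of series through Tate cohomology.

A series is a union of families, and to name a family one needs a unipotent class as well as a semisimple one. The problem of lifting unipotent classes is raised in \cite{AL1}. It is raised again in \cite{AL2}, together with that of lifting families. The approach of \cite{AL2} is to look for a \emph{pointwise conorm}, a morphism of varieties $H\to\tilde H$ that agrees with the conorm. One is constructed there in many cases, but certain quasi-central actions and certain root subdata are left over.

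\subsection*{This paper}
We lift all classes without using a morphism $H\to\tilde H$. Let $p$ be the characteristic of $k$. Call a $k$-homomorphism $f\colon T\to\tilde T$ \emph{admissible} if it carries Weyl orbits into Weyl orbits (Definition \ref{defn:admissible}). Our results are as follows.
\begin{enumerate}[(A)]
\item\label{stmt:ss}
An admissible homomorphism lifts semisimple stable classes over every extension of $k$ if and only if either $p=2$ or it maps coroots into the coroot lattice (Theorem \ref{thm:ss}). Conorms satisfy the latter condition, so this contains \cite[Theorem 11.1]{AL1}.
\item\label{stmt:all}
If $k$ is perfect, of any characteristic, then every conorm extends to an explicit map from the set of \emph{all} stable classes in $H(k)$ to the corresponding set for $\tilde H(k)$ (Theorem \ref{thm:main}). The extension is compatible with Jordan decomposition, field extension, and Levi subgroups of $H$. If $p$ is zero or large and the conorm comes from a homomorphism $H\to\tilde H$, then the extension is induced by that homomorphism.
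\item\label{stmt:fam}
Over every finite field, the lifting of Lusztig series refines to a lifting of families (Corollary \ref{cor:families}).
\end{enumerate}
In Statement \eqref{stmt:all}, perfection is the hypothesis under which Kottwitz \cite{Kot} defines stable conjugacy of arbitrary elements. If $p\notin\{2,3,5\}$, that statement holds for all of the homomorphisms allowed by Statement \eqref{stmt:ss}.

One would like more: that the lifting always come from a pointwise conorm, and that it be transitive. We show that both hopes are false.
\begin{enumerate}[(A)]
\addtocounter{enumi}{3}
\item\label{stmt:pointwise}
If $p\neq2,3$, there is no pointwise conorm for the pinned outer actions on groups of type $A_{2n-1}$, $D_{n+1}$ ($n\geq2$), or $E_6$, nor for a subdatum whose dual is not closed (Corollary \ref{cor:none}). Over $\C$, for the data of \cite{AL1} with reduced restricted root system, we give a necessary and sufficient condition for existence. When it holds, a pointwise conorm induces our lifting on all classes (Theorem \ref{thm:pointwise}).
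\item\label{stmt:trans}
If $p\neq2$, no system of extensions is both transitive and compatible with inclusions of dual groups (Proposition \ref{prop:trans}).
\end{enumerate}
We do not address the relation of our lifting to base change for $p$-adic groups.

\subsection*{Outline of this paper}
Notation is fixed in \S\ref{sec:setup}. In \S\ref{sec:stable}, we describe stable classes by parameters attached to a single maximal torus. We introduce admissible homomorphisms in \S\ref{sec:admissible} and prove Statement \eqref{stmt:ss} in \S\ref{sec:ss}. Unipotent classes of centralizers are lifted in \S\ref{sec:unip}, by Bala--Carter theory in general and by isogenies in small characteristic. Statements \eqref{stmt:all} and \eqref{stmt:fam} follow in \S\ref{sec:main}, where we also prove Statement \eqref{stmt:trans}. Statement \eqref{stmt:pointwise} is the subject of \S\ref{sec:pointwise}. The appendix supplies rational points on unipotent classes.

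\section{General notation and terminology}
\label{sec:setup}
Let $k\sep\subseteq\bar k$ be separable and algebraic closures of $k$, and write $\Gal(k)$ for $\Gal(k\sep/k)$. When no field is mentioned, a group is identified with its $\bar k$-points. Throughout, $H$ and $\tilde H$ are connected reductive $k$-groups with maximal $k$-tori $T$ and $\tilde T$, and \emph{$\tilde H$ is quasisplit}. We write $\Phi$, $W$, $U_\alpha$, and $w_\alpha$ for the root system, Weyl group, root groups, and reflections of $(H,T)$. We write $H\scn$ for the simply connected cover of the derived group. Tildes mark the same objects for $\tilde H$.

For semisimple $s$, put $H_s=C_H(s)\conn$. If $s\in T$, this group has root system $\Phi_s=\{\alpha\mid\alpha(s)=1\}$, whose Weyl group we denote by $W_s$. In a simply connected group, $W_s$ is the full stabilizer of $s$ in $W$ \cite[Theorem 8.1]{St}.

Let $\UU(M)$ be the finite set of unipotent classes of a connected reductive group $M$. A connected unipotent subgroup meets exactly one class in a dense open subset, and we call this its \emph{generic class}. If $A$ is a set of roots lying in an open half-space, let $U_A$ be the unipotent group generated by the corresponding root groups. For a cocharacter $\lambda$, let $U_{\lambda,2}$ denote $U_A$ with $A=\{\alpha\mid\langle\alpha,\lambda\rangle\geq2\}$.

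Whenever we consider non-semisimple elements of $H(k)$, we assume that $k$ is perfect. Write $x=x_sx_u$ for the Jordan decomposition. As in \cite[\S3]{Kot}, elements $x,x'\in H(k)$ are \emph{stably conjugate} if $x'=\lsup hx$ for some $h\in H(k\sep)$ with $h\inv\sigma(h)\in H_{x_s}$ for all $\sigma\in\Gal(k)$. Let $\CC(H,k)$ be the set of stable classes.

\section{Parameters for stable conjugacy classes}
\label{sec:stable}
Put $\WW=W\rtimes\Gal(k)$. This is the quotient by $T(k\sep)$ of the normalizer of $T$ in $H(k\sep)\rtimes\Gal(k)$. It acts on $X_*(T)$, on $\Phi$, and on the set of pairs $(s,\OO)$ with $s\in T(k\sep)$ and $\OO\in\UU(H_s)$. The subgroup $W_s$ fixes $(s,\OO)$.

\begin{defn}
A \emph{parameter} is a triple $(s,c,\OO)$, where $(s,\OO)$ is such a pair and $c\colon\Gal(k)\to\WW$ is a continuous homomorphic section whose image fixes $(s,\OO)$. It is \emph{equivalent} to $(s',c',\OO')$ if there is some $w\in W$ with
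\[
(s',\OO')=w(s,\OO),\qquad w\inv c'(\sigma)w\in W_s\,c(\sigma)\quad\text{for all }\sigma\in\Gal(k).
\]
When $\OO$ is trivial, we omit it.
\end{defn}

Given $x\in H(k)$, choose a maximal $k$-torus containing $x_s$, and write it as $\lsup gT$ with $g\in H(k\sep)$. Let $s=g\inv x_sg$, let $\OO$ be the class of $g\inv x_ug$ in $H_s$, and let $c(\sigma)$ be the image of $g\inv\sigma(g)\cdot\sigma$. We call $(s,c,\OO)$ a \emph{parameter of $x$}.

\begin{prop}
\label{prop:param}
Two elements of $H(k)$ are stably conjugate if and only if their parameters are equivalent. If $H$ is quasisplit, then every parameter is equivalent to a parameter of an element of $H(k)$. (For imperfect $k$, only trivial $\OO$ is considered.)
\end{prop}

\begin{proof}
Let the parameters of $x$ and $x'$ be formed using $g$ and $g'$. The condition $h\inv\sigma(h)\in H_{x_s}$ is unaffected if we multiply $h$ on the right by an element of $H_{x_s}(k\sep)$, and that group is transitive on the maximal $k\sep$-tori of $H_{x_s}$. Thus $x$ and $x'$ are stably conjugate if and only if there is some $h=g'ng\inv$, with $n\in N_H(T)(k\sep)$, that satisfies this condition, carries $x_s$ to $x'_s$, and carries the $H_{x_s}$-class of $x_u$ to the class of $x_u'$. If $w\in W$ is the image of $n$, then $g\inv h\inv\sigma(h)g$ normalizes $T$ and has image $w\inv c'(\sigma)w\,c(\sigma)\inv$. The first statement follows.

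Now let $H$ be quasisplit and let $(s,c,\OO)$ be a parameter. Fix a positive system in $\Phi_s$, and replace $c(\sigma)$ by the unique element of $W_s\,c(\sigma)$ that preserves it. This gives an equivalent parameter. By Raghunathan's theorem, every class in $H^1(k,W)$ comes from a maximal $k$-torus \cite[Proposition 6.1]{AL1}. So there is some $g\in H(k\sep)$ such that $g\inv\sigma(g)\cdot\sigma$ represents $c(\sigma)$ for all $\sigma$. Then $y=\lsup gs$ is rational, $H_y$ has a Borel $k$-subgroup (compare \cite[Lemma 3.3]{Kot}), and $\lsup g\OO$ is Galois stable. Lemma \ref{lem:rational} gives a rational point $u\in\lsup g\OO$, and $yu$ has the required parameter.
\end{proof}

\section{Admissible homomorphisms}
\label{sec:admissible}
The following notion and its name are borrowed from the work of Adams and Mahmud \cite{AM} on classifying spaces.

\begin{defn}
\label{defn:admissible}
A $k$-homomorphism $f\colon T\to\tilde T$ is \emph{admissible} if for each $w\in W$ there is some $\tilde w\in\tilde W$ with $f\circ w=\tilde w\circ f$.
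\end{defn}

Fix such an $f$. Let $\tilde\Phi_0$ be the system of roots trivial on $f(T)$. Its Weyl group $\tilde W_0$ is the pointwise stabilizer of $f(T)$ in $\tilde W$, and $\tilde W_0\subseteq\tilde W_{f(s)}$ for all $s\in T$. For $\omega\in\WW$, consider the elements $\tilde\omega\in\tilde\WW$ that have the same image in $\Gal(k)$ and satisfy $f_*\circ\omega=\tilde\omega\circ f_*$. They form a coset of $\tilde W_0$, and they preserve $\tilde\Phi_0$. Exactly one of them, say $i(\omega)$, preserves a chosen positive system in $\tilde\Phi_0$. By uniqueness,
\[
i\colon\WW\longrightarrow\tilde\WW
\]
is a continuous homomorphism. Another positive system changes $i(\omega)$ only by an element of $\tilde W_0$, which will affect none of our equivalence classes.

\begin{example}[Conorms]
\label{ex:conorm}
We use parascopic data in the sense of \cite[\S2]{AL2}. That definition supplies a condition on coroots left implicit in \cite{AL1}, and is otherwise more general. Such a datum consists of an action of $\Gamma$ on the root datum of $\tilde G$, commuting with $\Gal(k)$ and preserving a positive system, and an equivariant morphism $q^*$ from the root datum of $G$ to the restricted root datum of $\tilde G$. On the dual side, $\Gamma$ acts on the root datum of $(\tilde H,\tilde T)$, and the conorm is given by $f_*=(\sum_{\gamma\in\Gamma}\gamma)\circ q^*$.

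Each $\alpha\in\Phi$ determines, through $q^*$, a $\Gamma$-orbit $\Theta_\alpha\subseteq\tilde\Phi$. Put $m_\alpha=|\Gamma|/|\Theta_\alpha|$. If $\Theta_\alpha$ consists of orthogonal roots, put $\Xi_\alpha=\Theta_\alpha$. Otherwise $\Theta_\alpha$ is a union of mutually orthogonal pairs, each spanning a system of type $A_2$, and $\Xi_\alpha$ is the set of sums of these pairs. In both cases $\Xi_\alpha$ is an orbit of orthogonal roots \cite[\S5]{AL1}. The formulas for restricted roots and coroots give
\begin{equation}
\label{eq:conorm}
f_*\alpha^\vee=m_\alpha\sum_{\beta\in\Xi_\alpha}\beta^\vee,
\qquad
\beta\circ f=m_\alpha\,\alpha\quad(\beta\in\Xi_\alpha);
\end{equation}
see \cite[(5.1) and the proof of Proposition 9.4]{AL1}. Hence $f\circ w_\alpha=(\prod_{\beta\in\Xi_\alpha}w_\beta)\circ f$, and $f$ is admissible. If $(\omega,\tilde\omega)$ is either $(w_\alpha,\prod w_\beta)$ or $(\sigma,\sigma)$ with $\sigma\in\Gal(k)$, then $\tilde\omega$ commutes with $\Gamma$, and $\Theta_{\omega\alpha'}=\tilde\omega\Theta_{\alpha'}$ for all $\alpha'\in\Phi$.
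\end{example}

\section{Lifting of semisimple stable conjugacy classes}
\label{sec:ss}

\begin{thm}
\label{thm:ss}
Let $k$ be any field, and let $f$ be admissible. The following are equivalent.
\begin{enumerate}[(a)]
\item Either $p=2$, or $f_*(\Phi^\vee)\subseteq\Z\tilde\Phi^\vee$.
\item For all $s\in T(\bar k)$, we have $i(W_s)\subseteq\tilde W_{f(s)}$.
\item For every extension $K/k$, there is a map from semisimple stable classes in $H(K)$ to those in $\tilde H(K)$ that sends a class with parameter $(s,c)$ to the class with parameter $(f(s),i\circ c)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\alpha\in\Phi$, and put $\tilde w=i(w_\alpha)$. The map $1-\tilde w$ takes $X_*(\tilde T)$ into $\Z\tilde\Phi^\vee$, so it defines a homomorphism $\kappa\colon\tilde T\to\tilde T\scn$. Write $t\in\tilde T$ as the product of an element of the connected center and the image of some $t'\in\tilde T\scn$. Then $\kappa(t)=t'\,\tilde w(t')\inv$. Since $\tilde W_t=\tilde W_{t'}$ is the stabilizer of $t'$, we have $\tilde w\in\tilde W_t$ if and only if $\kappa(t)=1$.

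On cocharacters, $\kappa\circ f$ is the map $\lambda\mapsto\langle\alpha,\lambda\rangle f_*\alpha^\vee$. Taking $\lambda=\alpha^\vee$, we see that $2f_*\alpha^\vee\in\Z\tilde\Phi^\vee$. For $\varpi\in X^*(\tilde T\scn)$, we thus have
\[
\varpi\circ\kappa\circ f=a\,\alpha,\qquad a=\langle\varpi,f_*\alpha^\vee\rangle\in\tfrac12\Z.
\]
If $a\in\Z$, this character is trivial on $\ker\alpha$. If not, it is an odd multiple of a character $\alpha/2$, and its set of values on $(\ker\alpha)(\bar k)$ is $\{\pm1\}$. So $\kappa\circ f$ kills $(\ker\alpha)(\bar k)$ exactly when $p=2$ or $f_*\alpha^\vee\in\Z\tilde\Phi^\vee$. As $W_s$ is generated by the $w_\alpha$ with $\alpha(s)=1$, conditions (a) and (b) are equivalent.

Condition (a) is insensitive to field extension, so it implies (b) over each $K$. Then parameters that are equivalent via $w$ have images that are equivalent via $i(w)$. Proposition \ref{prop:param} now gives (c).

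Finally, suppose that $\alpha(s)=1$ and $i(w_\alpha)\notin\tilde W_{f(s)}$. Over $K=\bar k(t)$, our groups and tori are split, so sections are the same as homomorphisms from $\Gal(K)$ to the Weyl group. Choose such a homomorphism $c$ with image $\{1,w_\alpha\}$. Then $(s,1)$ and $(s,c)$ are equivalent parameters of elements of $H(K)$. Their images are inequivalent, since the stabilizer of $f(s)$ normalizes $\tilde W_{f(s)}$. Thus (c) fails.
\end{proof}

\begin{defn}
An admissible homomorphism satisfying these conditions is \emph{stable}.
\end{defn}

\begin{rems}\
\begin{enumerate}[(i)]
\item
Suppose that $x\in\lsup gT(k)$, and that $g$ and $\tilde g$ give the sections $c$ and $i\circ c$. Then the lifted class contains $\lsup{\tilde g}f(g\inv xg)$. For a conorm, this is the element used in \cite[\S\S9--11]{AL1}. Conorms are stable by \eqref{eq:conorm}, so we recover the main theorem of \cite{AL1}.
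\item
The proof shows that (a) can fail only if some root is divisible by $2$ in $X^*(T)$. It does fail for the map $\diag(a,a\inv)\mapsto\diag(a,1)$ from the torus of $\SL_2$ to that of $\PGL_2$, when $p\neq2$.
\end{enumerate}
\end{rems}

\section{Lifting of unipotent conjugacy classes}
\label{sec:unip}
In this section, $f$ is either a conorm, or else $p\notin\{2,3,5\}$ and $f$ is any stable admissible homomorphism. For $s\in T$, we construct a map
\[
\nu_s\colon\UU(H_s)\longrightarrow\UU(\tilde H_{f(s)}).
\]

\subsection*{The general construction}
Let $M\supseteq T$ be connected reductive, with $T$ maximal, and let $\OO\in\UU(M)$. Suppose that $L\supseteq T$ is a Levi subgroup of $M$, that $P\supseteq T$ is a distinguished parabolic subgroup of $L$, and that $\OO$ is the generic class of the unipotent radical of $P$. We then call the set $A$ of roots in this radical a \emph{Bala--Carter set} for $\OO$. The theorem of Bala, Carter, and Pommerening says that, if $p$ is zero or good for $M$, then
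\begin{equation}
\label{eq:BC}
\text{every class has a Bala--Carter set, unique up to the Weyl group}
\end{equation}
(see \cite[\S5.9]{Car}, \cite{Pre}).

Statement \eqref{eq:BC} also holds for $G_2$ when $p=2$, and for $F_4$ when $p=3$. Indeed, in any characteristic a unipotent element is distinguished in the centralizer of a maximal torus of its centralizer, and such tori are conjugate. In our two cases, $p$ is good for all proper Levi subgroups. By the tables in \cite[Chapter 22]{LS}, the distinguished classes of the whole group have centralizers of dimensions $2,4$ (resp.\ $4,6,8,12$), and each is the only class with its dimension. These are the dimensions of the Levi factors of the distinguished parabolic subgroups, so these classes are the corresponding Richardson classes.

Given a Bala--Carter set $A\subseteq\Phi_s$ for $\OO\in\UU(H_s)$, put
\[
\tilde A=\{\beta\in\tilde\Phi\mid\beta\circ f=n\alpha\text{ for some }\alpha\in A\text{ and some integer }n>0\}.
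\]
This set lies in an open half-space, because $A$ does. It lies in $\tilde\Phi_{f(s)}$, because $n$ is an integer. Define
\begin{equation}
\label{eq:nu}
\nu_s(\OO)=\text{the generic class of }U_{\tilde A}\text{ in }\tilde H_{f(s)}.
\end{equation}
For $\omega\in\WW$, replacing $A$ by $\omega A$ replaces $\tilde A$ by $i(\omega)\tilde A$. Since $i(W_s)\subseteq\tilde W_{f(s)}$, the class \eqref{eq:nu} is independent of the choice of $A$. This defines $\nu_s$ when $p\notin\{2,3,5\}$.

\subsection*{Small characteristic}
Now let $f$ be a conorm and $p\in\{2,3,5\}$. We use the fact that Bala--Carter theory fails only where suitable isogenies exist. Special isogenies play a similar role in the construction of dual homomorphisms by Treumann and Venkatesh \cite{TV}.

Call the union $\tilde\Phi_j$ of a $\Gamma$-orbit of irreducible components of $\tilde\Phi$ a \emph{block}, and put $\Phi_j=\{\alpha\in\Phi\mid\Xi_\alpha\subseteq\tilde\Phi_j\}$. By \eqref{eq:conorm}, the $\Phi_j$ are mutually orthogonal. So $H\scn=\prod H_j$ accordingly, and it is enough to define $\nu_s$ one block at a time. The restriction of $\tilde\Phi_j$ to $S=(\tilde T^\Gamma)\conn$ is an irreducible root system. Put $r_j=1$ if it is simply laced, $r_j=3$ if it has type $G_2$, and $r_j=2$ otherwise (including type $BC_1$). Inspection of the diagram automorphisms shows that
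\begin{equation}
\label{eq:ratio}
m_\alpha/m_{\alpha'}\in\{1,r_j,r_j\inv\}\qquad(\alpha,\alpha'\in\Phi_j).
\end{equation}
This does not depend on the characteristic.

Suppose first that $r_j\notin\{1,p\}$. Then either $p\neq2$ and the components of $\Phi_s\cap\Phi_j$ are classical or of type $F_4$, or $p\ne3$ and they have type $A$ or $G_2$. Thus \eqref{eq:BC} holds for them, and we use \eqref{eq:nu}. Note that $\tilde A\subseteq\tilde\Phi_j$, since $\beta\circ f=n\alpha$ implies $\langle\beta,f_*\alpha^\vee\rangle\neq0$.

Suppose instead that $r_j\in\{1,p\}$. Let $\Gamma$ act on $\tilde H_{\bar k}$ preserving a pinning with torus $\tilde T$, and let $M$ be the reduced identity component of the fixed-point group. This group is reductive, with maximal torus $S$ and Weyl group $\tilde W^\Gamma$. For each orbit $\Xi\subseteq\tilde\Phi_j$ of orthogonal roots, their common restriction to $S$ is a root of $M$, with coroot $\sum_\Xi\beta^\vee$ and with root group inside $\prod_\Xi U_\beta$. (See \cite[\S8.2]{St} and \cite{ALRR}. For a component of type $A_{2n}$ on which its stabilizer acts nontrivially, this uses $p=2$.)

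Up to $\tilde T$-conjugacy, $M$ does not depend on the pinning. Indeed, two pinnings for one positive system are conjugate under $\tilde T$, and two $\Gamma$-stable positive systems are conjugate under $\tilde W^\Gamma$, hence under $N_M(S)$.

\begin{lem}
\label{lem:isogeny}
Suppose that $r_j\in\{1,p\}$, and let $q_\alpha$ be the largest power of $p$ dividing $m_\alpha$. There is a homomorphism $\rho_j\colon H_j\to M$ that, for all $\alpha\in\Phi_j$, takes $\alpha^\vee$ to $q_\alpha\sum_{\Xi_\alpha}\beta^\vee$ and takes $U_\alpha$ onto the root group of $M$ attached to $\Xi_\alpha$. It is unique up to $S$-conjugacy.
\end{lem}

\begin{proof}
Let $R$ be the set of roots of $M$ attached to the $\Xi_\alpha$ for $\alpha\in\Phi_j$. It is preserved by its own reflections. In rank two, the only such sets that are not closed are the sets of short roots in $B_2$ and in $G_2$. There the commutator constants leading out of the set are $\pm2$ and $\pm3$, respectively, and they vanish since $r_j=p$. Thus $R$ is quasi-closed, and is the root system of a semisimple subgroup $M'$ generated by root groups \cite[\S\S2.5, 3.4]{BT}.

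By \eqref{eq:ratio}, the integer $n=m_\alpha/q_\alpha$ does not depend on $\alpha\in\Phi_j$. By \eqref{eq:conorm}, the map $n\inv f_*$ embeds $\Z\Phi_j^\vee$ in $\Z R^\vee$ with finite index. It takes $\alpha^\vee$ to $q_\alpha\sum\beta^\vee$, and its transpose takes the corresponding root to $q_\alpha\alpha$. The isogeny theorem \cite[\S9.6]{Spr} provides an isogeny $H_j\to M'$ inducing this map, unique up to conjugation by the torus.
\end{proof}

If $\alpha\in\Phi_s$, then $\Xi_\alpha\subseteq\tilde\Phi_{f(s)}$. So $\rho_j$ maps the group generated by the $U_\alpha$ with $\alpha\in\Phi_s\cap\Phi_j$ into $\tilde H_{f(s)}$. On this block, we let $\nu_s$ be the map induced by $\rho_j$. The construction is now complete.

\subsection*{Basic properties}

\begin{prop}
\label{prop:nu}\
\begin{enumerate}[(i)]
\item For $\omega\in\WW$, we have $\nu_{\omega s}(\omega\OO)=i(\omega)\nu_s(\OO)$.
\item If $L\supseteq T$ is a Levi subgroup of $H$, then the map $\nu_s$ for $L$ is the composition of $\UU(L_s)\to\UU(H_s)$ with the map $\nu_s$ for $H$.
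\end{enumerate}
\end{prop}

\begin{proof}
For \eqref{eq:nu}, part (i) follows from the equivariance of $A\mapsto\tilde A$. Part (ii) holds because $L_s$ is a Levi subgroup of $H_s$, so a Bala--Carter set in $L_s$ is also one in $H_s$.

For the other blocks, it is enough to check (i) for the pairs $(\omega,\tilde\omega)$ at the end of Example \ref{ex:conorm}. Such a pair preserves the action of $\Gamma$ and the assignment $\alpha\mapsto(\Xi_\alpha,m_\alpha)$. These data determine the $\rho_j$ up to $\tilde T$-conjugacy, so $\nu_{\omega s}(\omega\OO)=\tilde\omega\nu_s(\OO)$. We may replace $\tilde\omega$ by $i(\omega)$, since $\tilde W_0$ acts trivially. Part (ii) follows from the uniqueness in Lemma \ref{lem:isogeny}.
\end{proof}

\begin{lem}
\label{lem:sandwich}
Let $\rho\colon M\to\tilde M$ be a homomorphism of connected reductive groups that takes the maximal torus $T$ into the maximal torus $\tilde T$. Let $A$ be a Bala--Carter set for $\OO\in\UU(M)$. Let $B$ be a set of roots of $\tilde M$, each pulling back to a positive integer multiple of an element of $A$, such that $\rho(U_A)\subseteq U_B$. Suppose that $p$ is zero, or exceeds a bound depending only on the root data and $\rho|_T$. Then $\rho(\OO)$ lies in the generic class of $U_B$.
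\end{lem}

\begin{proof}
Let $(L,P)$ give $A$. There is a homomorphism $\psi\colon\SL_2\to L$ that takes the standard unipotent element to some $u\in\OO\cap U_A$, and whose diagonal cocharacter $\lambda\in X_*(T)$ is at least $2$ on $A$. In characteristic zero, this is part of Bala--Carter theory \cite[Chapter 5]{Car}. As there are finitely many pairs $(L,P)$, it follows for large $p$ by reduction.

Put $\tilde\lambda=\rho\circ\lambda$, and grade the Lie algebra $\tilde{\mf m}$ by $\tilde\lambda$. Then $\rho(u)\in U_B\subseteq U_{\tilde\lambda,2}$. Under $\rho\circ\psi$, the module $\tilde{\mf m}$ is a sum of simple modules, with highest weights less than $p$ if $p>0$. Therefore
\[
(1-\Ad\rho(u))\,\tilde{\mf m}_{\geq0}=\tilde{\mf m}_{\geq2}.
\]
So the orbit of $\rho(u)$ under the parabolic subgroup attached to $\tilde\lambda$ is open in $U_{\tilde\lambda,2}$. It therefore meets $U_B$ in a nonempty open set.
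\end{proof}

\section{Main Theorem}
\label{sec:main}

\begin{thm}
\label{thm:main}
Let $k$ be perfect. Suppose either that $f$ is a conorm, or that $p\notin\{2,3,5\}$ and $f$ is a stable admissible homomorphism. Then the rule
\[
(s,c,\OO)\longmapsto\bigl(f(s),\,i\circ c,\,\nu_s(\OO)\bigr)
\]
defines a map $f\st\colon\CC(H,k)\to\CC(\tilde H,k)$ with the following properties.
\begin{enumerate}[(i)]
\item
It extends the map of Theorem \ref{thm:ss}, and commutes with taking semisimple parts.
\item
It commutes with extension of perfect fields. For a conorm, it depends only on the equivalence class of the parascopic datum.
\item
If $L\supseteq T$ is a $k$-subgroup of $H$ that is a Levi subgroup over $\bar k$, then the map for $L$ is the composition of $\CC(L,k)\to\CC(H,k)$ with $f\st$.
\item
Suppose that $f$ is the restriction of a $k$-homomorphism $\rho\colon H\to\tilde H$. Then $f\st$ is induced by $\rho$ if $p$ is zero or exceeds a bound depending only on the root data and $f$. This holds in all characteristics, for the usual parascopic data, if $\rho$ is a central isogeny, the inclusion attached to a closed root subsystem, or the diagonal map $H\to R_{E/k}H$ for a finite Galois extension $E/k$.
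\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:nu}(i), the image of a parameter is a parameter. By the same result and Theorem \ref{thm:ss}(b), parameters equivalent via $w$ have images equivalent via $i(w)$. Since $\tilde H$ is quasisplit, Proposition \ref{prop:param} shows that $f\st$ is well defined.

Part (i) holds because $\nu_s$ preserves the trivial class, and compatibility with field extension is clear. Conjugation by $g$ identifies the group $\WW$ for $T$ with that for a $k$-torus $\lsup gT$, and takes parameters of $x$ to parameters of $x$. The same is true for $\tilde H$. An equivalence of data is given by such a pair of conjugations \cite[Definition 7.3]{AL1}, so (ii) follows by transport of structure. Part (iii) follows from Proposition \ref{prop:nu}(ii).

For (iv), let $x$ have parameter $(s,c,\OO)$, formed using $g$. Choose a maximal $k$-torus of $\tilde H$ containing $\rho(\lsup gT)$. It has the form $\lsup{\tilde g}\tilde T$, with $\tilde g=\rho(g)a$ and $a\in C_{\tilde H}(f(T))\subseteq\tilde H_{f(s)}$. The resulting section $\tilde c$ satisfies $\tilde c(\sigma)\circ f_*=f_*\circ c(\sigma)$, so $\tilde c(\sigma)\in\tilde W_0\,i(c(\sigma))$. Thus it remains only to show that $\rho(\OO)\subseteq\nu_s(\OO)$.

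The group $\rho(U_\alpha)$ lies in the product of the root groups $U_\beta$ with $\langle\beta,f_*\alpha^\vee\rangle>0$. Each coordinate is a $T$-equivariant polynomial on $U_\alpha$, so it vanishes unless $\beta\circ f$ is a positive integer multiple of $\alpha$. Hence $\rho(U_A)\subseteq U_{\tilde A}$. For $p$ zero or large, we apply Lemma \ref{lem:sandwich} to $H_s\to\tilde H_{f(s)}$; only finitely many pairs of root systems occur. In the three remaining cases, $\tilde A$ is a copy of $A$, or a union of copies in the factors of $R_{E/k}H$. Moreover, all $m_\alpha$ equal $1$, so $\rho$ induces the maps $\rho_j$ of Lemma \ref{lem:isogeny}. The claim is then immediate.
\end{proof}

Now let $k$ be finite, with $H=G^*$ and $\tilde H=\tilde G^*$. For semisimple $y\in H(k)$, Lusztig gives a surjection from the rational series of $y$ to the set of $C_H(y)(k)$-orbits of unipotent characters of $H_y(k)$; see \cite[Theorem 4.23]{L84} and \cite[Proposition 5.1]{L88}. The unipotent characters fall into families, indexed by the Frobenius-stable special unipotent classes of a \emph{complex} group with the root system of $H_y$ \cite[Chapters 4 and 13]{L84}. We use the indexing in which the trivial character has the trivial class. A \emph{family} for $G(k)$ is the inverse image of an orbit of these families.

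Every complex unipotent class lies in the closure of a unique smallest special class \cite[Chapter III]{Spa}. We call that class its \emph{special closure}.

\begin{cor}
\label{cor:families}
Let $k$ be any finite field, and let $f$ be a conorm, or any stable admissible homomorphism. Then the lifting of rational Lusztig series from $G(k)$ to $\tilde G(k)$ refines to a lifting of families. It is obtained by applying \eqref{eq:nu} over $\C$ and taking the special closure.
\end{cor}

\begin{proof}
By Lang's theorem and the proof of Proposition \ref{prop:param}, families for $G(k)$ correspond bijectively to equivalence classes of triples $(s,c,\OO)$, where now $\OO$ is a special class of the complex adjoint group with root system $\Phi_s$. Here $\WW$ acts through isomorphisms of root systems. The passage from $A\subseteq\Phi_s$ to $\tilde A\subseteq\tilde\Phi_{f(s)}$ involves only root data, and \eqref{eq:BC} holds over $\C$. So \eqref{eq:nu} defines a map of complex classes that satisfies Proposition \ref{prop:nu}(i). Special closure commutes with isomorphisms of root systems. The first paragraph of the proof of Theorem \ref{thm:main} now applies.
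\end{proof}

If $\tilde G$ is a general linear or unitary group, then its families are singletons. In that case, every irreducible representation of $G(k)$ has a well-defined irreducible lift.

\begin{example}
Let $G=\Sp_{2n}\subset\tilde G=\GL_{2n}$. Then $H=\SO_{2n+1}$, and $f$ deletes an eigenvalue $1$. The partition of a complex unipotent class of $H$ is uniquely of the form $\mu\cup\mu\cup\lambda$, where $\lambda$ has distinct odd parts. Its Bala--Carter Levi subgroup is $\prod\GL_{\mu_i}\times\SO_{|\lambda|}$. In the last factor, $P$ stabilizes a flag whose successive quotients have as dimensions the parts of the transpose of $\lambda$. Passing to $\tilde A$ lowers the middle dimension, which is the largest, by one. So the lifted class has partition $\mu\cup\mu\cup\lambda^-$, where $\lambda^-$ is obtained by lowering the smallest part of $\lambda$ by one. In particular, the trivial and Steinberg representations of $\Sp_{2n}(k)$ lift to those of $\GL_{2n}(k)$.
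\end{example}

The case $n=2$ shows that the Levi subgroup in Theorem \ref{thm:main}(iii) cannot be replaced by the dual of an arbitrary parascopic group. In fact, no other construction is transitive either.

\begin{prop}
\label{prop:trans}
Let $k$ be perfect, with $p\neq2$. One cannot attach to every conorm a map of stable classes in such a way that compositions of conorms give compositions of maps, and conorms that are restrictions of inclusions $H\subseteq\tilde H$ give the maps induced by those inclusions.
\end{prop}

\begin{proof}
Consider $\Sp_4\subset\GL_4$, with its conorm from $\SO_5$ to $\GL_4$. The groups $\SO_4$ and $\GL_1\times\SL_2$ are parascopic for $(\Sp_4,1)$. Their conorms come from the inclusions of $H_1=\SO_4$ and $H_2=\GL_1\times\SO_3$ in $\SO_5$. Regular unipotent elements of $H_1$ and of $H_2$ both have Jordan type $(3,1,1)$ in $\SO_5$. So they would have the same lift to $\GL_4$.

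The conorm from $H_1$ to $\GL_4$ comes from the standard inclusion, so this lift would have type $(3,1)$. On the other hand, $\GL_1\times\SL_2$ is the group of fixed points in the Levi subgroup $\GL_1\times\GL_2\times\GL_1$ of $\GL_4$. So the conorm from $H_2$ to $\GL_4$ factors through the inclusion of that Levi subgroup, which contains no element of type $(3,1)$.
\end{proof}

All of the classes in this proof are special, so the same obstruction applies to families.

\section{Pointwise conorms}
\label{sec:pointwise}
In this section, $k$ is algebraically closed and $f$ is a conorm. We say that a morphism of varieties $N\colon H\to\tilde H$ \emph{realizes} $f$ if $N(\lsup ht)$ is conjugate to $f(t)$ for all $h\in H$ and $t\in T$. A pointwise conorm has this property, and we demand nothing further. We will study $N$ through its differential $\phi=dN_1\colon\mf h\to\tilde{\mf h}$.

The next lemma adapts the proof of the Motzkin--Taussky theorem by eigenprojections \cite[Chapter II, \S2]{Kato}.

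\begin{lem}
\label{lem:projectors}
Suppose that $\tilde H$ is a closed subgroup of $\GL(V)$, and that the distinct weights $\mu_1,\dots,\mu_n$ of $T$ on $V$ have distinct differentials. If $N$ realizes $f$, then for each $h\in H$ there is some $g\in\tilde H$ with $\phi\circ\Ad(h)|_{\mf t}=\Ad(g)\circ df$.
\end{lem}

\begin{proof}
We may assume that $h=1$. On $T$, we have $\prod_l(N-\mu_l)=0$. We claim that the rational functions
\[
P_j=\prod_{l\neq j}\frac{N-\mu_l}{\mu_j-\mu_l}
\]
are regular on $T$. It is enough to check this over the local ring $R$ of a prime divisor $D$. Group the weights into clusters according to their restrictions to $D$. Then $V\otimes R$ is the direct sum of $N$-stable submodules $V_C$, one for each cluster $C$, with $\prod_{l\in C}(N-\mu_l)=0$ on $V_C$. Since $N$ is semisimple at every point of $D$, the operator $N-\mu_l$ on $V_C$ vanishes modulo the maximal ideal for $l\in C$. For distinct $j,l\in C$, the function $\mu_j-\mu_l$ is a uniformizer, because the kernel of $\mu_j/\mu_l$ is smooth. So $P_j$ preserves $V_C$ if $j\in C$, and kills it otherwise. This proves the claim.

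From $N=\sum\mu_jP_j$ and $\sum P_j=1$, we obtain $\phi|_{\mf t}=\sum d\mu_j\,P_j(1)$. Fix $t_0\in T$ at which the $\mu_j$ take distinct values. For $t$ in a dense open set, $\sum\mu_j(t_0)P_j(t)$ is $\tilde H$-conjugate to $f(t_0)$. This class is closed in $\operatorname{End}(V)$, so the same is true at $t=1$. Hence the idempotents $P_j(1)$ are simultaneously conjugate to the projections onto the weight spaces.
\end{proof}

From now on, we impose two conditions.
\begin{enumerate}
\item[\textbf{R1.}] The restriction of $\tilde\Phi$ to $S=(\tilde T^\Gamma)\conn$ is reduced.
\item[\textbf{R2.}] The index $d$ of $f_*X_*(T)$ in $X_*(S)$ is finite, and $6d\,|\Gamma|\neq0$ in $k$.
\end{enumerate}
Condition R1 says that no component of type $A_{2n}$ is acted on nontrivially by its stabilizer. The index $d$ is finite for all data in the sense of \cite{AL1}.

Since $6\neq0$, non-proportional roots in any root datum have independent differentials, as one sees by pairing with their coroots. The map $df$ is onto the Lie algebra of $S$, and the fibers of restriction from $\tilde\Phi$ to $S$ are the $\Gamma$-orbits. So we have two consequences. First, the weights of $T$ on $\tilde{\mf h}$ have distinct differentials. Second,
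\begin{equation}
\label{eq:rankone}
d(\beta\circ f)\text{ vanishes on }\ker d\alpha\iff\beta\in\pm\Xi_\alpha .
\end{equation}
If $p=0$, Lemma \ref{lem:projectors} applies to any faithful representation. If $p>0$, we compose $f$ and $N$ with the map to the adjoint group, and use the adjoint representation. This preserves \eqref{eq:conorm} and the two consequences just noted, which are all that we need.

Choose a Chevalley system $e_\alpha,h_\alpha$ in $\mf h$. Let $\mf s_\alpha\cong\mf{sl}_2$ be the span of $e_{\pm\alpha}$ and $h_\alpha$, and define $\tilde{\mf s}_\beta$ likewise.

\begin{prop}
\label{prop:linear}
Suppose that $N$ realizes $f$, and conjugate it so that $\phi|_{\mf t}=df$. For each pair $\pm\alpha$ of roots, there are homomorphisms $\rho_\alpha^\pm\colon\mf s_\alpha\to\tilde{\mf h}$ with commuting images such that
\[
\phi|_{\mf s_\alpha}=m_\alpha(\rho_\alpha^+-\rho_\alpha^-),\qquad
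E_\alpha^\pm:=\rho^\pm_\alpha(e_\alpha)\in\sum_{\beta\in\Xi_\alpha}\tilde{\mf h}_{\pm\beta}.
\]
The function $\alpha\mapsto m_\alpha$ is constant on each component of $\Phi$. If $\alpha'\neq\pm\alpha$ and $[e_\alpha,e_{\alpha'}]=n\,e_{\alpha+\alpha'}$, where $n=0$ if $\alpha+\alpha'\notin\Phi$, then
\begin{equation}
\label{eq:brackets}
[E_\alpha^\pm,E_{\alpha'}^\pm]=n\,E^\pm_{\alpha+\alpha'},\qquad[E_\alpha^+,E_{\alpha'}^-]=0.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:projectors}, the map $X\wedge Y\mapsto[\phi X,\phi Y]$ kills the $H$-submodule $\mathcal K$ of $\bigwedge^2\mf h$ generated by $\bigwedge^2\mf t$. (This submodule goes back to Kostant \cite{Kos}.) Let $X\in\ker d\alpha'$. Applying $e_{\alpha'}$ to $X\wedge h_{\alpha'}$, we find that $X\wedge e_{\alpha'}\in\mathcal K$. If also $d\alpha(X)=1$, then applying $e_\alpha$ to $X\wedge e_{\alpha'}$ gives
\begin{equation}
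\label{eq:identity}
[\phi e_\alpha,\phi e_{\alpha'}]=\bigl[df(X),\phi[e_\alpha,e_{\alpha'}]\bigr].
\end{equation}

The first of these observations shows that $\phi(\mf s_\alpha)$ centralizes $df(\ker d\alpha)$. By \eqref{eq:rankone}, it therefore lies in the Lie algebra $\tilde{\mf l}=\mf z\oplus\bigoplus_{\beta\in\Xi_\alpha}\tilde{\mf s}_\beta$ of the Levi subgroup $\tilde L$ with roots $\pm\Xi_\alpha$. Here $\mf z$ is the center of $\tilde{\mf l}$.

Let $\Omega\subset\mf s_\alpha$ be the $\SL_2$-orbit of $h_\alpha$. By Lemma \ref{lem:projectors}, $\phi(\Omega)$ lies in a semisimple $\tilde H$-orbit. That orbit meets $\tilde{\mf l}$ in finitely many $\tilde L$-orbits, all closed. Since $\Omega$ is irreducible, $\phi(\Omega)$ lies in the $\tilde L$-orbit of $df(h_\alpha)=m_\alpha\sum h_\beta$. The multiples of $\Omega$ are dense in $\mf s_\alpha$. So $\phi|_{\mf s_\alpha}$ has no component in $\mf z$, and its component $\phi_\beta$ in $\tilde{\mf s}_\beta$ multiplies determinants by $m_\alpha^2$.

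An isometry of $(\mf{sl}_2,\det)$ is an automorphism or the negative of one. Choose $\epsilon_\beta=\pm1$ so that $\epsilon_\beta\phi_\beta/m_\alpha$ is an isomorphism of Lie algebras. It takes $h_\alpha$ to $\epsilon_\beta h_\beta$, and hence takes $e_\alpha$ into $\tilde{\mf h}_{\epsilon_\beta\beta}$. Let $\rho_\alpha^\pm$ be the sum of these isomorphisms over those $\beta$ with $\epsilon_\beta=\pm1$. This gives the first statement.

Put $\delta=\alpha+\alpha'$. Since $d\delta(X)=1$, equation \eqref{eq:identity} becomes
\[
m_\alpha m_{\alpha'}\,[E_\alpha^+-E_\alpha^-,\,E_{\alpha'}^+-E_{\alpha'}^-]=n\,m_\delta^2\,(E_\delta^++E_\delta^-),
\]
where the right side is zero if $\delta\notin\Phi$. The four terms on the left have the distinct $\mf t$-weights $\pm m_\alpha d\alpha\pm m_{\alpha'}d\alpha'$. If $\delta\in\Phi$, the right side is nonzero and its terms have weights $\pm m_\delta\,d\delta$. Then $m_\alpha$, $m_{\alpha'}$, and $m_\delta$ agree up to sign in $k$. By \eqref{eq:ratio}, and since $6\neq0$, they are equal. Comparing weights now gives \eqref{eq:brackets}.
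\end{proof}

\begin{cor}
\label{cor:none}
Suppose that $p\neq2,3$. No morphism realizes the conorm in either of the following cases.
\begin{enumerate}[(i)]
\item
$\Gamma$ acts faithfully by pinned automorphisms, $G=(\tilde G^\Gamma)\conn$, and $(\tilde G,G)$ has type $(A_{2n-1},C_n)$ or $(D_{n+1},B_n)$ with $n\geq2$, or type $(E_6,F_4)$ or $(D_4,G_2)$.
\item
$\Gamma$ is trivial, $f$ is the identity, and $\Phi$ is not closed in $\tilde\Phi$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases, $|\Gamma|$ divides $6$ and kills $X_*(S)/f_*X_*(T)$, so R1 and R2 hold. In case (i), $\Phi$ is irreducible but $m_\alpha$ takes two values. In case (ii), $\phi(e_\alpha)$ and $\phi(e_{-\alpha})$ span the root spaces $\tilde{\mf h}_{\pm\alpha}$ in some order. Then \eqref{eq:brackets} shows that $\tilde{\mf t}+\sum_{\alpha\in\Phi}\tilde{\mf h}_\alpha$ is a subalgebra. As the structure constants are nonzero in $k$, this forces $\Phi$ to be closed.
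\end{proof}

\begin{thm}
\label{thm:pointwise}
Let $k=\C$, and assume R1 and R2. The following are equivalent.
\begin{enumerate}[(a)]
\item Some morphism realizes $f$.
\item The function $m_\alpha$ is constant on each component of $\Phi$, and there is a homomorphism $\rho\colon H\scn\to\tilde H$ with $\rho\circ\alpha^\vee=\sum_{\Xi_\alpha}\beta^\vee$ and $\rho(U_\alpha)\subseteq\prod_{\Xi_\alpha}U_\beta$ for all $\alpha$.
\item Some morphism $H\to\tilde H$ induces $f\st$ on all conjugacy classes.
\end{enumerate}
Moreover, every morphism that realizes $f$ and is a homomorphism on each maximal torus induces $f\st$.
\end{thm}

\begin{proof}
Clearly (c) implies (a). Assume (a), and use the notation of Proposition \ref{prop:linear}. Put $h_\alpha^\pm=[E_\alpha^\pm,E_{-\alpha}^\pm]\in\tilde{\mf t}$. Then $df(h_\alpha)=m_\alpha(h_\alpha^+-h_\alpha^-)$, and $h_\alpha^\mp$ commutes with every $E_{\alpha'}^\pm$. Since $m$ is constant on components, it follows that
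\[
[h_\alpha^\pm,E_{\alpha'}^\pm]=\langle\alpha',\alpha^\vee\rangle E_{\alpha'}^\pm .
\]
With \eqref{eq:brackets}, this gives Serre's relations. So the $\rho_\alpha^\pm$ are the restrictions of two homomorphisms $\rho^\pm\colon[\mf h,\mf h]\to\tilde{\mf h}$, whose images commute. Let $\theta$ be a Chevalley involution acting as $-1$ on $\mf t$. Then $\rho^++\rho^-\circ\theta$ is a homomorphism. It takes $h_\alpha$ to $\sum_{\Xi_\alpha}h_\beta$ and $e_\alpha$ into $\sum_{\Xi_\alpha}\tilde{\mf h}_\beta$. Integrating it gives (b).

Assume (b). Let $\pi\colon H\scn\to H$ be the natural map, and let $\mu\colon H\scn\to H\scn$ raise each simple factor to the corresponding power $m_\alpha$. By \eqref{eq:conorm}, we have $\rho\circ\mu=f\circ\pi$ on $T\scn$, and $f(Z(H))$ centralizes the image of $\rho$. Also, $\mu(ag)=\mu(a)\mu(g)$ for central $a$. Hence
\[
N_0(z\,\pi(g))=f(z)\,\rho(\mu(g))\qquad(z\in Z(H)\conn,\ g\in H\scn)
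\]
is a well-defined morphism, and it takes conjugate elements to conjugate elements.

Identify the unipotent elements of $H$ and $H\scn$. If $s\in T$ and $u\in\OO\in\UU(H_s)$, then $N_0(su)=f(s)\rho(\mu(u))$, and $\mu(u)\in\OO$. Let $A$ be a Bala--Carter set for $\OO$. By \eqref{eq:rankone}, we have $\tilde A=\bigcup_{\alpha\in A}\Xi_\alpha$. Also $\beta\circ\rho=\alpha$ on $T\scn$ for $\beta\in\Xi_\alpha$. So Lemma \ref{lem:sandwich} gives $\rho(\OO)\subseteq\nu_s(\OO)$, proving (c).

Finally, suppose that $N$ realizes $f$ and is a homomorphism on each maximal torus. After conjugation, $N(T)\subseteq\tilde T$. Then $N(t)\in\tilde Wf(t)$ for all $t\in T$. As $T$ is irreducible, a further conjugation gives $N|_T=f$. Fix $s\in T$. The identity $N(s\exp X)=f(s)\exp\phi(X)$ holds for semisimple $X\in\mf h_s$, and so by continuity for all $X\in\mf h_s$.

Let $e\in\mf h_s$ be nilpotent. Then $\phi(e)=\rho^+(e')+\rho^-(-e')$, where $e'=d\mu(e)$. Under $H_s$, the element $e'$ is conjugate to $e$, and $-e'$ is conjugate to $\theta(e)$, because all four have the same weighted Dynkin diagram. The images of $[\mf h_s,\mf h_s]$ under $\rho^+$ and $\rho^-$ commute and lie in $\tilde{\mf h}_{f(s)}$. So $\phi(e)$ is $\tilde H_{f(s)}$-conjugate to $\rho^+(e)+\rho^-(\theta e)=d\rho(e)$. Thus $N$ and $N_0$ agree on conjugacy classes.
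\end{proof}

\begin{rems}\
\begin{enumerate}[(i)]
\item
The last statement of the theorem needs R1, whatever lifting one uses. The adjoint representation and the map $g\mapsto(g^2/\det g)\oplus1$ realize the same conorm from $\PGL_2$ to $\GL_3$, but they differ on unipotent classes.
\item
Corollary \ref{cor:none} needs a restriction on $p$. In case (i) with $|\Gamma|=p$, we have $q_\alpha=m_\alpha$, and the homomorphism of Lemma \ref{lem:isogeny} realizes $f$. We have not decided the cases $(r_j,p)=(2,3)$ and $(3,2)$.
\end{enumerate}
\end{rems}

\appendix
\section{Must a Galois-stable unipotent class have a rational point?}

For quasisplit groups in characteristic zero, the answer is due to Kottwitz \cite[Theorem 4.2]{Kot}. McNinch \cite[Theorem 54]{McN} extended it to strongly standard groups. Case 1 below is their argument.

\begin{lem}
\label{lem:rational}
Let $M$ be a quasisplit connected reductive group over a perfect field $k$. Then every Galois-stable class $\OO\in\UU(M)$ meets $M(k)$.
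\end{lem}

\begin{proof}
For finite $k$, this is Lang's theorem, so let $k$ be infinite. Central isogenies are bijective on unipotent elements, and hence on rational ones. Passing to the simply connected cover of the derived group, to its factors, and through Weil restriction, we may assume that $M$ is absolutely almost simple.

\emph{Case 1: $M$ has the same number of unipotent classes as the complex group of its type.} This holds if $p$ is zero or good, and in types $D_4$ and $E_6$ for all $p$ \cite{LS}. Fix a Borel-torus pair over $k$. Let $\lambda$ range over the dominant cocharacters given by the complex weighted Dynkin diagrams. In every characteristic, the generic classes of the groups $U_{\lambda,2}$ are distinct, as they lie in distinct unipotent pieces \cite{CP}. So $\OO$ is the generic class of $U_{\lambda,2}$ for exactly one $\lambda$, which must be Galois fixed. Then $U_{\lambda,2}$ is a split unipotent $k$-group \cite[Proposition 2.1.10]{CGP}, so its rational points are dense.

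\emph{Case 2: $M$ is split and $p>0$.} Then $M$ descends to $\F_p$, and $\OO$ comes from a class over $\bar\F_p$. Put $k_0=k\cap\bar\F_p$. Since $\Gal(k)$ maps onto $\Gal(k_0)$, this class is defined over a finite subfield of $k$, and Lang's theorem applies.

\emph{Case 3: $p=2$ and $M$ is nonsplit of type $D_n$, with $n\geq5$.} This is the only remaining case. For the quadratic extension $E/k$ that splits $M$, let $Q_m$ be the orthogonal sum of $m-1$ hyperbolic planes and the norm form of $E$. We may take $M=\SO(Q_n)$.

We use the classification in \cite{Hes} and \cite[Chapter 6]{LS}. Over $\bar k$, a unipotent isometry is an orthogonal sum of indecomposables of two kinds. The first, $W(m)$, is a regular unipotent element of $\GL_m\subseteq\SO_{2m}$. The second, $V(2m)$, is a single Jordan block, and lies in $\mathrm O_{2m}\smallsetminus\SO_{2m}$. A class of the orthogonal group inside $\SO_{2n}$ remains a single class of $\SO_{2n}$ unless all summands are of the form $W(m)$ with $m$ even. In that event there are two classes. Each is Galois stable for the split form, so they are interchanged for our outer form.

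Thus $\OO$ is a full class of the orthogonal group, and has a summand that is either $V(2m)$, or $W(m)$ with $m$ odd. It is enough to realize this summand over $k$ on $Q_m$, and each of the others on a hyperbolic space.

On a hyperbolic space, $W(m)$ is clearly rational. For odd $m$, it is realized on $Q_m$ by a regular unipotent element of the quasisplit unitary group in $m$ variables. For $V(2m)$, on either form, let $\tau$ be a rational reflection in the last plane, and let $U$ be the unipotent radical of the standard Borel $k$-subgroup. Every unipotent element outside $\SO_{2m}$ is conjugate over $\bar k$ into $U\tau$, which consists of unipotent elements. Having one Jordan block is therefore a nonempty open condition on $U\tau$, and $U(k)\tau$ is dense.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALRR}
P.~N. Achar, J. Louren\c co, T. Richarz, and S. Riche, \emph{Fixed points under pinning-preserving automorphisms of reductive group schemes}, arXiv:2212.10182.

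\bibitem{AM}
J.~F. Adams and Z. Mahmud, \emph{Maps between classifying spaces}, Invent. Math. \textbf{35} (1976), 1--41.

\bibitem{ACLMZ}
J.~D. Adler, M. Cassel, J.~M. Lansky, E. Morgan, and Y. Zhao, \emph{Lifting representations of finite reductive groups: a character relation}, Involve \textbf{9} (2016), no.~5.

\bibitem{AL1}
J.~D. Adler and J.~M. Lansky, \emph{Lifting representations of finite reductive groups I: Semisimple conjugacy classes}, Canad. J. Math. \textbf{66} (2014), 1201--1224.

\bibitem{AL2}
J.~D. Adler and J.~M. Lansky, \emph{Lifting representations of finite reductive groups II: Explicit conorms}, arXiv:1109.0794.

\bibitem{BT}
A. Borel and J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem{Car}
R.~W. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.

\bibitem{CP}
M.~C. Clarke and A. Premet, \emph{The Hesselink stratification of nullcones and base change}, Invent. Math. \textbf{191} (2013), 631--669.

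\bibitem{CGP}
B. Conrad, O. Gabber, and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem{Cot}
S. Cotner, \emph{Modular functoriality for finite groups}, arXiv:2609.17060.

\bibitem{Hes}
W.~H. Hesselink, \emph{Nilpotency in classical groups over a field of characteristic 2}, Math. Z. \textbf{166} (1979), 165--181.

\bibitem{Kato}
T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem{Kos}
B. Kostant, \emph{Eigenvalues of a Laplacian and commutative Lie subalgebras}, Topology \textbf{3} (1965), suppl.~2, 147--159.

\bibitem{Kot}
R.~E. Kottwitz, \emph{Rational conjugacy classes in reductive groups}, Duke Math. J. \textbf{49} (1982), 785--806.

\bibitem{LS}
M.~W. Liebeck and G.~M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Math. Surveys Monogr. 180, Amer. Math. Soc., 2012.

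\bibitem{L84}
G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud. 107, Princeton Univ. Press, 1984.

\bibitem{L88}
G. Lusztig, \emph{On the representations of reductive groups with disconnected centre}, Ast\'erisque \textbf{168} (1988), 157--166.

\bibitem{McN}
G.~J. McNinch, \emph{Optimal $\SL(2)$-homomorphisms}, Comment. Math. Helv. \textbf{80} (2005), 391--426; arXiv:math/0309385.

\bibitem{Pre}
A. Premet, \emph{Nilpotent orbits in good characteristic and the Kempf--Rousseau theory}, J. Algebra \textbf{260} (2003), 338--366.

\bibitem{Spa}
N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

\bibitem{Spr}
T.~A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem{St}
R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

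\bibitem{TV}
D. Treumann and A. Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. \textbf{183} (2016), 177--228.

\end{thebibliography}

\end{document}
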